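\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Tmf}{\mathrm{Tmf}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\spec}{\mathrm{Spec}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\otop}{\mathcal{O}^{\mathrm{top}}}
\newcommand{\mell}{M_{\overline{ell}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mm}{/\!/}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conv}{Convention}

\begin{document}

\title{The homology of $\tmf$ via a type three complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

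\begin{abstract}
We give a short proof that the mod $2$ cohomology of $\tmf$ is $\A \mm \A(2)$.
Like Mathew's proof, it starts from the Goerss--Hopkins--Miller sheaf and the
gap theorem for $\Tmf$. We use a Young symmetrizer to build a $\Tmf$-acyclic
complex $V$ with cells in dimensions $0$ through $23$. The gap leaves room for
only one homotopy group in $\tmf \wedge V$, and the cohomology of $\tmf$
follows by counting dimensions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}
Let $\Tmf$ denote the global sections of the Goerss--Hopkins--Miller sheaf on
the compactified moduli stack of elliptic curves, and let $\tmf$ be its
connective cover; \cite{TMF} is a general reference. Write $\A$ for the mod $2$
Steenrod algebra, $\A(2)$ for its subalgebra generated by
$\Sq^1, \Sq^2, \Sq^4$, and $\zeta_i \in \A_*$ for the conjugates of the Milnor
generators. This paper gives a new proof of the following theorem.

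\begin{theorem}[Hopkins--Mahowald \cite{HM}, Mathew \cite{Mathew}] \label{main}
There is an isomorphism of $\A$-modules
\[ H^*(\tmf; \F) \simeq \A \mm \A(2) = \A \otimes_{\A(2)} \F . \]
Dually, the ring map $\tmf \to H\F$ identifies $H_*(\tmf; \F)$ with
$\F[\zeta_1^8, \zeta_2^4, \zeta_3^2, \zeta_4, \zeta_5, \dots] \subset \A_*$.
\end{theorem}

We deduce it from an equivalence of spectra, which we prove directly.

\begin{theorem} \label{EM}
There is a finite complex $V$, whose mod $2$ homology has the same Poincar\'e
series as $\A(2)$, such that $\tmf \wedge V \simeq H\F$.
\end{theorem}

What we assume about $\Tmf$ is exactly what is assumed in \cite{Mathew}: the
existence of the sheaf, and the \emph{gap theorem}, which says that
$\pi_n \Tmf = 0$ for $-21 < n < 0$. We do not reprove either one. The
equivalence $\tmf \wedge DA(1) \simeq \tmf_1(3)$ of \cite{Mathew} plays no role
in the argument, and we recover it at the end as a corollary.

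\subsection{Methods}
The idea is already visible for real $K$-theory. Let $A_1$ be a finite complex
with cohomology $\A(1)$. It has type two, so $KO \wedge A_1 = 0$ and
\[ ko \wedge A_1 \simeq \Sigma^{-1} (\tau_{<0} KO) \wedge A_1 . \]
The left side is connective. The highest homotopy group of $\tau_{<0} KO$ is
$\pi_{-4} = \Z$, and $A_1$ has dimension $6$, so the right side has no homotopy
above degree $-1 - 4 + 6 = 1$. In degree $1$ we find the $2$-torsion of
$\pi_{-4} KO$, which is zero. Hence $ko \wedge A_1 \simeq H\F$.

For $\Tmf$ the numbers fit in the same way: $\A(2)$ has top degree $23$, and
$-1 - 21 + 23 = 1$. We therefore need two things.
\begin{enumerate}
\item A $\Tmf$-acyclic complex $V$ with the Poincar\'e series of $\A(2)$.
\item The facts that $(\pi_0 \Tmf)/2 = \F$ and that $\pi_{-21} \Tmf$ has no
$2$-torsion.
\end{enumerate}
Both come from the Schur functor $\Phi$ of the partition $(3,2,1)$. Applying
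$\Phi$ to $S^0 \cup_2 e^1 \cup_\eta e^3 \cup_\nu e^7$ gives $V$. Applying it to
$\CP^4$ gives a complex whose descent spectral sequence has only two rows, and
(2) can be read off from one group in that spectral sequence. One could instead
quote (2) from the computation of $\pi_* \Tmf$ in \cite{CDN} and omit
Section~\ref{sec:Y}. We prove it so as to use no part of that computation other
than the gap.

Section~\ref{sec:tmf} states our inputs and the way in which the gap is used.
Section~\ref{sec:complexes} constructs the two complexes. Section~\ref{sec:Y}
proves (2), and Section~\ref{sec:end} proves the two theorems.

\subsection{Previous work}
Theorem~\ref{main} was announced in \cite{HM}. Rezk \cite{Rezk} derives it
assuming the $\tmf$-homology of the Thom spectrum $X(4)$. Mathew \cite{Mathew}
derives it from the gap theorem, which Carrick, Davies and van Nigtevecht
\cite{CDN} have since proved without using the homology of $\tmf$.

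Mathew's proof is the closest to ours. From it we take the plan of identifying
$\tmf \wedge X$ for a finite complex $X$ by comparison with $\Tmf \wedge X$,
and also the closing dimension count. His complex is $DA(1)$. He identifies its
elliptic homology with an eight-fold cover of the stack of cubic curves,
computes $MU_* \tmf$, shows that $\tmf \wedge DA(1)$ is a form of
$BP\langle 2 \rangle$, and studies comodule subalgebras of the homology of
$BP\langle 2 \rangle$. None of these steps is needed here, because for our
complex $\Tmf \wedge V$ is zero. On the other hand, his argument also yields
$MU_*\tmf$ and results at odd primes, which we do not treat.

The construction of finite complexes from Young symmetrizers is due to J.~Smith
\cite[App.~C]{orange}. Bhattacharya, Guillou and Li \cite[\S 5]{BGL} apply the
idempotent used here to a four-cell complex in $\mathbb{R}$-motivic homotopy
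theory, and we claim no novelty for $V$ itself. Applying Smith's idempotents to
projective spaces, in order to make finite subgroups of the Morava stabilizer
group act freely, is an idea from Hopkins and Ravenel's proof of the smash
product theorem \cite[Ch.~8]{orange}. Finally, equivalences like the one in
Theorem~\ref{EM} are familiar as \emph{consequences} of Theorem~\ref{main};
compare \cite[\S 1]{BE}. Our contribution is to obtain such an equivalence from
the gap alone.

\section{The gap in $\Tmf$} \label{sec:tmf}

In this section, we state what we use about $\Tmf$. We then record what the gap
says about the smash product of $\tmf$ with a finite complex.

\subsection{Topological modular forms}
Let $\mell$ be the moduli stack of generalized elliptic curves with irreducible
fibers, and let $\omega$ be the line bundle of invariant differentials. The
stack $\mell$ is a smooth proper Deligne--Mumford stack over $\Z$, with
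geometrically connected fibers of dimension one \cite{DR}.

\begin{theorem} \label{input}
\leavevmode
\begin{enumerate}
\item \textup{(Goerss--Hopkins--Miller \cite[Ch.~12]{TMF})} There is a sheaf
$\otop$ of $E_\infty$-rings on the \'etale site of $\mell$ with the following
property. If $\spec(R) \to \mell$ is \'etale and classifies the curve $C$, then
$E = \otop(\spec(R))$ is even periodic and Landweber exact, with $\pi_0 E = R$,
and its formal group is naturally identified with $\widehat{C}$. In particular,
$\pi_{2j} \otop = \omega^j$.
\item \textup{(Gap theorem \cite[Th.~A]{CDN})} The spectrum
$\Tmf = \Gamma(\mell, \otop)$ has $\pi_n \Tmf = 0$ for $-21 < n < 0$.
\end{enumerate}
\end{theorem}

Smashing with a finite spectrum $X$ commutes with limits. Hence
$\Tmf \wedge X \simeq \Gamma(\mell, \otop \wedge X)$, and there is a descent
spectral sequence
\begin{equation} \label{dss}
H^s(\mell, \pi_t(\otop \wedge X)) \implies \pi_{t-s}(\Tmf \wedge X).
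\end{equation}

\begin{conv}
From now on, spectra are localized at $2$, and (co)homology has coefficients in
$\F$ unless others are shown. We use the two statements just made only when the
integral homology of $X$ is a finite $2$-group. Such an $X$ is a finite spectrum
in the integral sense, and localizing at $2$ does not change $\Tmf \wedge X$ or
$\otop \wedge X$.
\end{conv}

\subsection{Smashing with a finite complex}
Let $N = \tau_{<0} \Tmf$, so that there is a cofiber sequence
\begin{equation} \label{cofiber}
\tmf \to \Tmf \to N .
\end{equation}
By the gap theorem, $\pi_n N = 0$ for $n > -21$. For an abelian group $B$, we
write $B[2]$ for the kernel of multiplication by $2$.

\begin{definition}
A finite complex $X$ has \emph{width $d$} if $H_*(X; \Z)$ is killed by $2$, and
$H_*(X)$ is concentrated in degrees $0, \dots, d$ and is one-dimensional in
degrees $0$ and $d$.
\end{definition}

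\begin{lemma} \label{corners}
Let $X$ have width $d$.
\begin{enumerate}
\item $\tmf \wedge X$ is connective, and
$\pi_0(\tmf \wedge X) \simeq (\pi_0 \Tmf)/2$.
\item $\pi_n(N \wedge X) = 0$ for $n > d - 21$, and
$\pi_{d-21}(N \wedge X) \simeq (\pi_{-21} \Tmf)[2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integral homology of $X$ lies in degrees $0, \dots, d-1$, and it is $\Z/2$
in degrees $0$ and $d-1$. So for any abelian group $B$, the homology
$H_*(X; B)$ lies in degrees $0, \dots, d$, with $H_0(X; B) = B/2$ and
$H_d(X; B) = B[2]$. The two claims now describe the lowest corner of the
Atiyah--Hirzebruch spectral sequence for $\tmf_*(X)$ and the highest corner of
the one for $N_*(X)$.
\end{proof}

\section{Two complexes from a Schur functor} \label{sec:complexes}

In this section, we prove two algebraic facts about the functor $\Phi$. We use
them to construct a complex $V$ of width $23$ and a complex $Y$ of width $21$.

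\subsection{The functor $\Phi$}
Let $c \in \Z[\Sigma_6]$ be a Young symmetrizer of shape $(3,2,1)$. The
corresponding irreducible representation has dimension $16$, so
$c^2 = (6!/16)\, c = 45 c$ \cite[Lem.~4.26]{FH}. Thus $e = c/45$ is an
idempotent in $\Z_{(2)}[\Sigma_6]$. For a module $M$ over a commutative
$\Z_{(2)}$-algebra, we set
\[ \Phi(M) = e \cdot M^{\otimes 6}, \]
where $\Sigma_6$ permutes the factors without signs. This is a natural direct
summand of $M^{\otimes 6}$, so $\Phi$ commutes with base change and takes vector
bundles to vector bundles.

\begin{lemma} \label{size}
Let $M$ be a vector space over a field $k$ of characteristic $2$.
\begin{enumerate}
\item If $\dim M \leq 2$, then $\Phi(M) = 0$.
\item If $M$ is graded, with a basis in degrees $d_1, d_2, d_3, d_4$, then
$\Phi(M)$ has Poincar\'e series $\prod_{i<j} (q^{d_i} + q^{d_j})$.
\end{enumerate}
\end{lemma}

\begin{proof}
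Write $M = L \otimes k$, where $L$ is a free (graded) $\Z_{(2)}$-module. Since
$\Phi(L)$ is free, $\Phi(M)$ has the same (graded) dimension as
$\Phi(L \otimes \mathbb{Q})$. In characteristic zero, $\Phi$ is the usual Schur
functor. It vanishes on spaces of dimension less than three, and its character
is the Schur polynomial $s_{(3,2,1)}$ \cite[Th.~6.3]{FH}. In four variables,
this polynomial is a quotient of Vandermonde determinants:
\[ s_{(3,2,1)}(x_1, \dots, x_4)
 = \frac{\det(x_i^{2(4-j)})}{\det(x_i^{4-j})}
 = \prod_{i<j} \frac{x_i^2 - x_j^2}{x_i - x_j}
 = \prod_{i<j} (x_i + x_j). \qedhere \]
\end{proof}

\begin{lemma} \label{free}
Let $k$ be a field of characteristic $2$. Let $\Lambda$ be one of the Hopf
algebras $k[Q]/(Q^2)$, with $Q$ primitive, or $k[\Z/2]$. If $M$ is a
four-dimensional $\Lambda$-module on which the action is nontrivial, then
$\Phi(M)$ is a free $\Lambda$-module.
\end{lemma}

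\begin{proof}
As an algebra, $\Lambda \simeq k[x]/(x^2)$, and $x$ acts nontrivially. The
Jordan form of $x$ gives $M = \Lambda \oplus M_0$ with $\dim M_0 = 2$. Then
$M^{\otimes 6} = M_0^{\otimes 6} \oplus P$, where $P$ is the sum of the tensor
products having at least one factor $\Lambda$. Both summands are stable under
the commuting actions of $\Lambda$ and $\Sigma_6$. The module $P$ is free,
because over a Hopf algebra the tensor product of a free module with any module
is free. By Lemma~\ref{size}, $e$ kills $M_0^{\otimes 6}$. So $\Phi(M) = eP$ is
a summand of a free module over a local ring, and is free.
\end{proof}

For a finite $2$-local spectrum $X$, the idempotent $e$ acts on $X^{\wedge 6}$
in the homotopy category. We let $\Phi(X)$ be the retract that it splits off.
This is again finite, and the K\"unneth theorem gives
$H_*(\Phi(X)) = \Phi(H_* X)$, compatibly with Steenrod operations.

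\subsection{The complex $V$}
We begin with a four-cell complex
\[ K = S^0 \cup_2 e^1 \cup_\eta e^3 \cup_\nu e^7 . \]
To build it, let $K_1 = S^0/2$. As $2\eta = 0$, the class
$\eta \in \pi_2(S^1)$ lifts along $K_1 \to S^1$. Let $K_3$ be the cofiber of a
lift. The obstruction to lifting $\nu \in \pi_6(S^3)$ along $K_3 \to S^3$ lies
in $\pi_5(K_1)$, which vanishes because $\pi_4(S^0) = \pi_5(S^0) = 0$. Let $K$
be the cofiber of a lift. Then $H^*(K)$ has a basis $x_0, x_1, x_3, x_7$ with
\[ \Sq^1 x_0 = x_1, \qquad \Sq^2 x_1 = x_3, \qquad \Sq^4 x_3 = x_7 . \]
Consider the Milnor primitives $Q_0 = \Sq^1$, $Q_1 = [\Sq^2, Q_0]$ and
$Q_2 = [\Sq^4, Q_1]$. Since $H^2(K) = H^4(K) = 0$, we find
\begin{equation} \label{Qs}
Q_0 x_0 = x_1, \qquad Q_1 x_0 = x_3, \qquad Q_2 x_0 = x_7 .
\end{equation}

\begin{definition}
We set $V = \Sigma^{-5} \Phi(K)$.
\end{definition}

By Lemma~\ref{size}, the Poincar\'e series of $H_*(V)$ is
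\begin{equation} \label{PV}
(1+q)(1+q^2)(1+q^4)(1+q^3)(1+q^6)(1+q^7).
\end{equation}
This is also the Poincar\'e series of
$\A(2)_* = \F[\zeta_1, \zeta_2, \zeta_3]/(\zeta_1^8, \zeta_2^4, \zeta_3^2)$.

\begin{proposition} \label{acyclic}
The complex $V$ has width $23$, and $\Tmf \wedge V = 0$.
\end{proposition}

\begin{proof}
By \eqref{Qs} and Lemma~\ref{free}, $H_*(V)$ is free over $\F[Q_n]/(Q_n^2)$ for
$n = 0, 1, 2$. For $n = 0$, this says that $H_*(V; \Z)$ is killed by $2$. So $V$
is rationally trivial, and it has width $23$ by \eqref{PV}. For $n = 1, 2$, the
first differential in the Atiyah--Hirzebruch spectral sequence for Morava
$K$-theory $K(n)$ is $v_n Q_n$ \cite{Yagita}. Hence $K(n)_*(V) = 0$.

Let $E$ be the value of $\otop$ on an affine scheme \'etale over $\mell$. It is
Landweber exact of height at most two, so it kills every spectrum which is
acyclic for $K(0) \vee K(1) \vee K(2)$ \cite[Cor.~1.12]{Hovey}. Thus
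$E \wedge V = 0$ for all such $E$. It follows that $\otop \wedge V = 0$, and we
conclude by taking global sections.
\end{proof}

\subsection{The complex $Y$}
We regard $\CP^4$ as a spectrum with cells in dimensions $2, 4, 6, 8$.

\begin{definition}
We set $F = \Sigma^{-20} \Phi(\CP^4)$ and $Y = F/2$.
\end{definition}

By Lemma~\ref{size}, $H_*(F)$ has Poincar\'e series
$(1+q^2)^3 (1+q^4)^2 (1+q^6)$. So $F$ has a cell structure with cells in even
dimensions from $0$ to $20$, with a single cell at each end. Consequently $Y$
has width $21$.

\section{Calculation of $\Tmf_0(Y)$} \label{sec:Y}

In this section, we show that $\Tmf_0(Y) = \F$, and we deduce what we need about
the groups at the two ends of the gap. We write
$\M = \mell \times \spec(\F)$ and $k = \overline{\mathbb{F}}_2$.

\subsection{A vanishing criterion}
The universal curve has the automorphism $-1$, so the group $\{\pm 1\}$ acts on
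every vector bundle on $\M$.

\begin{lemma} \label{vanishing}
Let $\mathcal{G}$ be a vector bundle on $\M$ whose fiber at each $k$-point is
free over $k[\{\pm 1\}]$. Then $H^s(\M, \mathcal{G}) = 0$ for $s \geq 2$.
\end{lemma}

\begin{proof}
Let $j \colon \M \to \mathbb{P}^1_{\F}$ be the map to the coarse moduli space.
Since $\mathbb{P}^1$ has no quasi-coherent cohomology above degree one, it is
enough to show that $R^s j_* \mathcal{G} = 0$ for $s > 0$.

Let $C$ be the curve at a $k$-point of $\M$, let $G = \mathrm{Aut}(C)$, and let
$R$ be the strict henselization of $\M$ at this point. Over the strict
henselization of $\mathbb{P}^1$ at $j(C)$, the stack $\M$ becomes
$[\spec(R)/G]$; see \cite[Lem.~2.2.3]{AV} and its proof. The stalk of
$R^s j_* \mathcal{G}$ is therefore $H^s(G, P)$, where $P$ is the finite free
$R$-module of sections of $\mathcal{G}$ over $\spec(R)$.

The element $-1 \in G$ extends to the curve over $R$, so it acts trivially on
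$R$. Thus $P$ is an $R[\{\pm 1\}]$-module. Lifting a $k[\{\pm 1\}]$-basis of the
fiber $P \otimes_R k$ gives a map $R[\{\pm 1\}]^m \to P$. It is an isomorphism by
Nakayama's lemma, as both sides are finite free over $R$. In particular, $P$ is
free over $\F[\{\pm 1\}]$.

Next, $-1$ is the only element of order two in $G$. Indeed, $G = \{\pm 1\}$ if
$C$ is nodal, and if $C$ is smooth then $\mathrm{End}(C)$ has no zero divisors.
Chouinard's theorem \cite{Chouinard} states that an arbitrary $\F[G]$-module is
projective if its restriction to every elementary abelian $2$-subgroup is
projective. So $P$ is projective over $\F[G]$, and $H^s(G, P) = 0$ for $s > 0$.
\end{proof}

\subsection{The vector bundle of $Y$}
Let $E$ be as in Theorem~\ref{input}. The complexes $\CP^4$ and $F$ have only
even cells, so their $E$-homology is even and projective over $E_*$. Since $E_*$
has no $2$-torsion, $E_*(Y) = E_*(F)/2$. It follows that
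\[ \mathcal{W} = \pi_0(\otop \wedge \CP^4)/2 \qquad \text{and} \qquad
   \mathcal{V} = \pi_0(\otop \wedge Y) \]
are vector bundles on $\M$, and that
\[ \pi_{2i}(\otop \wedge Y) = \mathcal{V} \otimes \omega^i, \qquad
   \pi_{2i+1}(\otop \wedge Y) = 0 . \]
The $\Sigma_6$-equivariant K\"unneth isomorphism
$E_0((\CP^4)^{\wedge 6}) \simeq E_0(\CP^4)^{\otimes 6}$ gives
$\mathcal{V} \simeq \Phi(\mathcal{W}) \otimes \omega^{10}$.

\begin{proposition} \label{TmfY}
We have $\pi_0(\Tmf \wedge Y) \simeq \F$.
\end{proposition}

\begin{proof}
We first check the hypothesis of Lemma~\ref{vanishing}. By
Theorem~\ref{input}, the dual of $\mathcal{W}$ is $I/I^5$, where $I$ is the
ideal of the zero section in the formal group of the universal curve over $\M$.
At a $k$-point $C$ with formal coordinate $z$, its fiber is $z\,k[z]/(z^5)$, on
which $-1$ acts by the substitution $z \mapsto [-1](z)$. If this action were
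trivial, we would have
\[ [2](z) = z +_{\widehat{C}} z \equiv z +_{\widehat{C}} [-1](z) = 0
   \pmod{z^5}. \]
But $\widehat{C}$ has height one or two, so the leading term of $[2](z)$ has
degree $2$ or $4$. Hence $\{\pm 1\}$ acts nontrivially on every fiber of
$\mathcal{W}$. By Lemma~\ref{free}, the fibers of $\Phi(\mathcal{W})$, and so
those of each $\mathcal{V} \otimes \omega^i$, are free over $k[\{\pm 1\}]$.

By Lemma~\ref{vanishing}, the spectral sequence \eqref{dss} for $Y$ is
concentrated in the rows $s = 0, 1$. Since it is also concentrated in even $t$,
we get $\pi_0(\Tmf \wedge Y) = H^0(\M, \mathcal{V})$.

The skeleta of $F$ filter $\mathcal{V}$. The bottom cell contributes a subbundle
$\mathcal{O}_{\M}$, and each other cell contributes a line bundle $\omega^{-i}$
with $i > 0$. As $\M$ is smooth, proper and geometrically connected,
$H^0(\M, \mathcal{O}_{\M}) = \F$. If $f$ is a section of $\omega^{-i}$ with
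$i > 0$, and $\Delta \in H^0(\M, \omega^{12})$ is the discriminant, then
$f^{12} \Delta^i$ is a constant which vanishes at the nodal curve. It is
therefore zero, and so $f = 0$. Thus $H^0(\M, \mathcal{V}) = \F$.
\end{proof}

\begin{corollary} \label{ends}
We have $(\pi_0 \Tmf)/2 = \F$ and $(\pi_{-21} \Tmf)[2] = 0$.
\end{corollary}

\begin{proof}
Smash \eqref{cofiber} with $Y$, which has width $21$. By Lemma~\ref{corners},
$\pi_1(N \wedge Y)$ and $\pi_{-1}(\tmf \wedge Y)$ vanish. By the same lemma and
Proposition~\ref{TmfY}, the long exact sequence in degree zero reads
\[ 0 \to (\pi_0 \Tmf)/2 \to \F \to (\pi_{-21} \Tmf)[2] \to 0 . \]
The first group is nonzero, because there is a ring homomorphism
$\pi_0 \Tmf \to H^0(\M, \mathcal{O}_{\M}) = \F$. Both assertions follow.
\end{proof}

\section{The computation for $\tmf$} \label{sec:end}

In this section, we prove the theorems of the introduction and note two
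consequences.

\subsection{$\tmf \wedge V$}

\begin{proof}[Proof of Theorem~\ref{EM}]
The Poincar\'e series of $V$ was found in \eqref{PV}. By
Proposition~\ref{acyclic} and \eqref{cofiber}, we have
$\pi_n(\tmf \wedge V) \simeq \pi_{n+1}(N \wedge V)$ for all $n$. Apply
Lemma~\ref{corners} with $d = 23$. It shows that $\pi_n(\tmf \wedge V)$ vanishes
for $n < 0$ and for $n > 1$, and that
\[ \pi_0(\tmf \wedge V) \simeq (\pi_0 \Tmf)/2, \qquad
   \pi_1(\tmf \wedge V) \simeq (\pi_{-21} \Tmf)[2] . \]
By Corollary~\ref{ends}, these groups are $\F$ and $0$. Hence
$\tmf \wedge V \simeq H\F$.
\end{proof}

\subsection{The mod $2$ cohomology}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{EM}, $H_*(\tmf) \otimes H_*(V) \simeq \A_*$. So $H_*(\tmf)$ has
finite type, and its Poincar\'e series is that of $\A$ divided by \eqref{PV},
namely
\begin{equation} \label{Ptmf}
\frac{1}{(1-q^8)(1-q^{12})(1-q^{14})} \prod_{i \geq 4} \frac{1}{1 - q^{2^i - 1}} .
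\end{equation}
Since $\A$ is free over $\A(2)$ \cite{MM}, this is also the Poincar\'e series of
$\A \mm \A(2)$.

The bottom cell $S^0 \to V$ is surjective on cohomology. It therefore induces a
surjection of $\A$-modules
\[ \A \simeq H^*(\tmf \wedge V) \twoheadrightarrow H^*(\tmf) . \]
By \eqref{Ptmf}, $H^*(\tmf)$ vanishes in degrees $1$, $2$ and $4$, so this
surjection factors through
$\A/\A(\Sq^1, \Sq^2, \Sq^4) = \A \mm \A(2)$. A surjection between graded vector
spaces with the same Poincar\'e series is an isomorphism, which proves the first
assertion.

The ring map $\tmf \to H\F$ represents the generator of $H^0(\tmf)$, so in
cohomology it induces the quotient map $\A \to \A \mm \A(2)$. The dual of this
quotient map is the inclusion of
$\F[\zeta_1^8, \zeta_2^4, \zeta_3^2, \zeta_4, \dots]$ in $\A_*$.
\end{proof}

\subsection{Consequences}
As usual, change of rings now identifies the $E_2$-page of the mod $2$ Adams
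spectral sequence for $\tmf$ with $\mathrm{Ext}^{*,*}_{\A(2)}(\F, \F)$.

We can also recover the equivalence on which the proof in \cite{Mathew} is
based. Let $E(2) \subset \A(2)$ be the exterior algebra on $Q_0, Q_1, Q_2$. For
this corollary only, we quote two further facts. First, $\tmf_1(3)$ is a
$\tmf$-algebra with homotopy ring $\Z_{(2)}[v_1, v_2]$ and cohomology
$\A \mm E(2)$ \cite{HL}, \cite[\S\S 3--4]{LN}. Second, each homotopy group of
$\tmf$ is finitely generated over $\Z_{(2)}$ \cite[Cor.~C]{CDN}.

\begin{corollary}[{Cf. \cite[Th.~1.2]{Mathew}}]
Let $D$ be a finite complex with $H^*(D) \simeq \A(2) \mm E(2)$ as an
$\A(2)$-module, such as $DA(1)$. Then there is an equivalence of $\tmf$-modules
$\tmf \wedge D \simeq \tmf_1(3)$.
\end{corollary}

\begin{proof}
The cells of $D$ and the homotopy groups of $\tmf_1(3)$ lie in even degrees, so
the unit $S^0 \to \tmf_1(3)$ extends over $D$. This gives a $\tmf$-module map
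$f \colon \tmf \wedge D \to \tmf_1(3)$, which is nonzero on $H^0$. By
Theorem~\ref{main},
\[ H^*(\tmf \wedge D) \simeq \A \otimes_{\A(2)} H^*(D) \simeq \A \mm E(2) . \]
So $f^*$ is a map from $\A \mm E(2)$ to itself which fixes the generator, and is
an isomorphism. Both spectra are connective and of finite type over $\Z_{(2)}$,
so $f$ is an equivalence.
\end{proof}

\end{document}
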